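\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{spt}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\title[Non-commutative multilinear Hilbert transforms]{Multilinear Hilbert transforms on non-commutative $L^p$ spaces}
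\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the bilinear Hilbert transform along the parabola, and along every monomial curve with two distinct exponents, is bounded on functions with values in non-commutative $L_q$ spaces. The result covers all H\"older triples with $2\le q_i<\infty$ and all outer exponents in the Banach range. Its main ingredient is an operator-valued smoothing inequality. We then show that no such theorem holds for three or more functions. The transform along $(t,t^3,t^2)$ is unbounded on all H\"older tuples of Schatten classes, and on these spaces the trilinear Hilbert transform has no cancellation at all.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The $n$-linear Hilbert transform along a curve $\gamma=(\gamma_1,\dots,\gamma_n)$ is the operator
\begin{equation}\label{eq:H}
H_\gamma(f_1,\dots,f_n)(x)=\operatorname{p.v.}\int_\R f_1(x-\gamma_1(t))\cdots f_n(x-\gamma_n(t))\,\frac{\mathrm{d}t}{t}.
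\end{equation}
For scalar functions its theory has two branches. When $\gamma$ is a line, $H_\gamma$ has modulation symmetries. The bilinear case is then the theorem of Lacey and Thiele \cite{LT}, and a bound for the trilinear Hilbert transform, $\gamma(t)=(t,2t,3t)$, was obtained only recently \cite{OAI}; see also \cite{Hu}. When $\gamma(t)=(t^{d_1},\dots,t^{d_n})$ with distinct exponents, the symmetries are absent and one relies on smoothing inequalities, the first of which is due to Bourgain \cite{Bo2}. The bilinear theory was created by X.~Li \cite{Li} and developed by Lie \cite{Lie}, Li--Xiao \cite{LX} and Dong \cite{Do}. The trilinear case is by Hu and Lie \cite{HuL}. Guo, Li and Zhan \cite{GLZ} have now proved $L^p$ bounds for all $n$ and all distinct exponents.

The formula \eqref{eq:H} still makes sense when the $f_i$ are matrices, or more generally take values in the non-commutative spaces $L_{q_i}=L_{q_i}(\calM)$ of a semifinite von Neumann algebra $(\calM,\tau)$. The extension problem asks which of the scalar estimates survive, with constants that do not depend on $\calM$. To state it, call $(p_1,\dots,p_{n+1})\in(1,\infty)^{n+1}$ a \emph{H\"older tuple} if $\sum_i1/p_i=1$. Let $H_\gamma^{R_0,R_1}$ be the truncation of \eqref{eq:H} to $R_0<|t|<R_1$. Given two H\"older tuples $(p_i)$ and $(q_i)$, we ask for the estimate
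\begin{equation}\label{eq:main}
\Big|\int_\R\tau\big(H^{R_0,R_1}_\gamma(f_1,\dots,f_n)\,f_{n+1}\big)\ud x\Big|\le C\prod_{i=1}^{n+1}\|f_i\|_{L^{p_i}(\R;L_{q_i})}
\end{equation}
with $C$ independent of the truncation. H\"older's inequality gives \eqref{eq:main} with $C=2\log(R_1/R_0)$.

Several neighbouring problems have been solved. Linear Hilbert transforms along curves extend to non-commutative $L_q$ spaces by Hong and Liu \cite{HL}. Multilinear Calder\'on--Zygmund operators extend to all H\"older tuples of these spaces by Di Plinio, Li, Martikainen and Vuorinen \cite{DLMV1}, following earlier work of Di Plinio and Ou \cite{DO}. The flat bilinear Hilbert transform extends to triples of UMD spaces that are sufficiently close to Hilbert spaces \cite{AU,DLMV2}, although this condition excludes H\"older triples of Schatten classes. To our knowledge \eqref{eq:main} has been neither proved nor disproved for the parabola $(t,t^2)$, or for any of the trilinear operators above.

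Our main result is the non-commutative version of Li's theorem.

\begin{thm}\label{thm:main}
Let $d_1\ne d_2$ be positive integers, let $\alpha_1,\alpha_2\in\R\setminus\{0\}$ and let $\gamma(t)=(\alpha_1t^{d_1},\alpha_2t^{d_2})$. Suppose that $(p_1,p_2,p_3)$ and $(q_1,q_2,q_3)$ are H\"older tuples and that $q_1,q_2,q_3\ge2$. Then for every semifinite von Neumann algebra $\calM$ we have
$$
\|H_\gamma^{R_0,R_1}(f_1,f_2)\|_{L^{p_3'}(\R;L_{q_3'})}\le C\|f_1\|_{L^{p_1}(\R;L_{q_1})}\|f_2\|_{L^{p_2}(\R;L_{q_2})},
$$
where $C$ depends only on the exponents $d_i,p_i,q_i$. The principal value $H_\gamma(f_1,f_2)$ exists in norm and satisfies the same estimate.
\end{thm}

For example, the theorem applies to the products $S_4\times S_4\to S_2$ and $S_3\times S_3\to S_{3/2}$ of Schatten classes.

The outline of the proof is the one introduced in \cite{Li,Lie}. The operator is a paraproduct plus a sum of oscillatory pieces indexed by a complexity parameter $m$. These pieces grow polynomially in $m$ for all exponents and decay exponentially for one choice of exponents. Two steps need different arguments for operators. The first is the decay. We obtain it from a single Cauchy--Schwarz inequality, after which the cyclicity of the trace reduces matters to a \emph{scalar} oscillatory integral operator acting on Hilbert space valued functions. The second is the paraproduct. It couples the frequency scales $2^{d_1j}$ and $2^{d_2j}$, so it is not a Calder\'on--Zygmund operator and \cite{DLMV1} does not apply. We control it by a Rademacher type maximal inequality.

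With one more function the situation is different.

\begin{thm}\label{thm:counter}
Let $n\ge3$, and let $(p_i)$ and $(q_i)$ be any H\"older tuples. Let $C_\gamma(R_0,R_1)$ be the best constant for which \eqref{eq:main} holds in all finite-dimensional matrix algebras.
\begin{enumerate}
\item If $\gamma(t)=(t,t^3,t^2,t^4,\dots,t^n)$, then there are truncations with $R_1/R_0$ arbitrarily large and
$$C_\gamma(R_0,R_1)\gtrsim\sqrt{\log(R_1/R_0)}.$$
\item If $\gamma(t)=(t,2t,\dots,nt)$, then for all $R_1/R_0\ge4$ we have
$$C_\gamma(R_0,R_1)\sim\log(R_1/R_0).$$
\end{enumerate}
\end{thm}

Thus the theorem of \cite{GLZ}, as a statement about all $n$-tuples of distinct exponents, has a non-commutative counterpart precisely when $n\le2$. Part (2) says that the scalar estimate of \cite{OAI} has no matrix version, and that even the bound $o(\log(R_1/R_0))$ is false. The closest earlier result to (2) is the failure of convergence of four-term ergodic averages in von Neumann algebras, found by Austin, Eisner and Tao \cite{AET}.

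We leave two cases open: H\"older triples with some $q_i<2$ in Theorem \ref{thm:main}, and curves with $n\ge3$ whose exponents are in monotone order. See Remarks \ref{rem:range} and \ref{rem:order}.

\section{Basic notation and fundamental estimates}

We write $A\lesssim B$ for $A\le CB$. The constant may depend on exponents and on fixed cut-off functions. It never depends on $\calM$, on the truncation or on the coefficients $\alpha_i$.

\subsection*{Non-commutative spaces}
We refer to \cite{PX} for the following facts. The spaces $L_q=L_q(\calM)$ satisfy H\"older's inequality, $\tau(ab)=\tau(ba)$ for $a\in L_q$ and $b\in L_{q'}$, and $L_2$ is a Hilbert space. For $1<q<\infty$ the space $L_q$ is UMD and its dual is $L_{q'}$. The Bochner spaces $L^p(L_q)=L^p(\R;L_q)$ form a complex interpolation scale in $(1/p,1/q)$. We abbreviate $\|f\|_q=\|f\|_{L^q(L_q)}$ for functions $f$.

We use the normalization $\wh f(\xi)=\int f(x)e^{-ix\xi}\ud x$ and call $\supp\wh f$ the spectrum of $f$. The test class $\calT$ consists of the finite sums $\sum_i\phi_i\otimes a_i$, where $\wh{\phi_i}\in C_c^\infty(\R)$ and $a_i\in L_1\cap\calM$. It is dense in $L^p(L_q)$ for $p,q<\infty$, and in the intersection of any two such spaces. All functions in our estimates may therefore be taken from $\calT$.

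Let $\varepsilon_k$ be independent random signs. For a finite sequence in a Banach space $X$ we put
$$\|(x_k)\|_{\Rad(X)}=\Big(\E\Big\|\sum_k\varepsilon_kx_k\Big\|_X^2\Big)^{1/2}.$$
By Kahane's inequality the exponent $2$ can be replaced by any other finite exponent. In particular, the norms of $\Rad(L^p(X))$ and $L^p(\Rad(X))$ are comparable.

\subsection*{Littlewood--Paley notation}
Fix an even smooth function $0\le\varphi\le1$ that equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. Set $\theta(\xi)=\varphi(\xi)-\varphi(2\xi)$. We use the following operators, where $k\in\Z$ and $y\in\R$:
\begin{enumerate}
\item $S_k$ is the Fourier multiplier with the symbol $\varphi(2^{-k}\xi)$.
\item $\Delta_k=S_k-S_{k-1}$. Its symbol $\theta(2^{-k}\xi)$ is supported in $2^{k-1}\le|\xi|\le2^{k+1}$.
\item $\wt\Delta_k=\sum_{|i|\le3}\Delta_{k+i}$.
\item $\Delta_{k,y}f(x)=\Delta_kf(x-2^{-k}y)$.
\end{enumerate}
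If $g$ has its spectrum in $|\xi|\le2^{k-2}$, then the products of $g$ and $\Delta_{k,y}f$, in either order, have their spectrum in $2^{k-2}\le|\xi|\le2^{k+2}$. Hence
\begin{equation}\label{eq:insert}
\int\tau(g\,\Delta_{k,y}f\,h)=\int\tau(g\,\Delta_{k,y}f\,\wt\Delta_kh),
\end{equation}
and the same holds with the first two factors interchanged. Interpolating between Plancherel's theorem and the trivial $L^\infty$ bound gives
\begin{equation}\label{eq:cotype}
\sum_k\|\Delta_kf\|_q^q\lesssim\|f\|_q^q,\qquad 2\le q<\infty.
\end{equation}

We quote three results. The first combines Bourgain's Littlewood--Paley inequality with his translation lemma \cite{Bo1}; see \cite{GW} for the formulation on the line.

\begin{prop}\label{prop:Bourgain}
Let $X$ be a UMD space and $1<p<\infty$. For all finite $K\subset\Z$ and all $y\in\R$ we have
$$\|(\Delta_{k,y}f)_{k\in K}\|_{\Rad(L^p(X))}\lesssim\log(2+|y|)\|f\|_{L^p(X)}.$$
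\end{prop}

For $y=0$ the same bound follows for $\wt\Delta_k$. We have $\sum_k\langle\Delta_{k,y}f,h\rangle=\E\langle\sum_k\varepsilon_k\Delta_{k,y}f,\sum_k\varepsilon_k\wt\Delta_kh\rangle$, so duality also gives
\begin{equation}\label{eq:sumshift}
\Big\|\sum_{k\in K}\Delta_{k,y}f\Big\|_{L^p(L_q)}\lesssim\log(2+|y|)\|f\|_{L^p(L_q)},\qquad 1<p,q<\infty.
\end{equation}

The second is Mei's maximal inequality \cite{Mei}, which rests on Junge's version of Doob's inequality \cite{Ju}.

\begin{prop}\label{prop:Mei}
Let $1<q<\infty$ and let $w\in L^q(L_q)$ be positive. There is a positive $W\in L^q(L_q)$ with $\|W\|_q\lesssim\|w\|_q$ such that, for almost every $x$ and all $k\in\Z$,
$$2^{-k-1}\int_{-2^k}^{2^k}w(x-y)\ud y\le W(x).$$
\end{prop}

The third is the theorem of Benedek, Calder\'on and Panzone \cite{BCP}.

\begin{prop}\label{prop:BCP}
Let $X$ and $Z$ be reflexive Banach spaces. Let $\calK\colon\R\to B(X,Z)$ be integrable and smooth, with $\|\calK'(x)\|\le A|x|^{-2}$. Suppose that convolution with $\calK$ has norm at most $A$ from $L^q(X)$ to $L^q(Z)$ for one $q\in(1,\infty)$. Then it has norm at most $C_{p,q}A$ from $L^p(X)$ to $L^p(Z)$ for every $p\in(1,\infty)$.
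\end{prop}

\section{The smoothing inequality}

The next estimate is an operator-valued form of the inequality in \cite{Bo2}. Its uniformity in $\beta$ is what allows us to treat all scales at once.

\begin{prop}\label{prop:smooth}
Let $\kappa>0$, $\kappa\ne1$, and $\chi\in C_c^\infty(0,\infty)$. There is $\delta>0$ such that the following holds uniformly in $\beta\in[-1,1]$ and $\lambda\ge1$. If $f,g\in\calT$ and the spectrum of $f$ is contained in $|\xi|\ge\lambda$, then
$$\Big\|\int f(x-s)g(x-\beta s^\kappa)\chi(s)\ud s\Big\|_2\lesssim\lambda^{-\delta}\|f\|_4\|g\|_4.$$
\end{prop}

\begin{proof}
Assume $\|f\|_4=\|g\|_4=1$ and fix a compact interval $I\subset(0,\infty)$ containing $\supp\chi$. Define
$$F_v(y)=f(y-v)^*f(y),\qquad G_u(z)=g(z)g(z-\beta u)^*.$$
By H\"older's inequality $\|F_v\|_2\le1$ and $\|G_u\|_2\le1$. Let $N$ be the norm to be estimated. We expand $N^2$ and move the leftmost factor $g(x-\beta r^\kappa)^*$ to the right end of the trace. This gives
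\begin{equation}\label{eq:square}
N^2=\iiint\tau\big(F_v(x-s)G_u(x-\beta s^\kappa)\big)\chi(s)\overline{\chi(r)}\ud x\ud s\ud r,
\end{equation}
where
$$u=r^\kappa-s^\kappa,\qquad v=r-s.$$

\textbf{Removal of a degenerate set.} Put $h(s)=s-\beta\kappa s^\kappa$. If $|\beta|$ is small, then $|h'|\ge1/2$ on $I$. Otherwise $|h''|\gtrsim1$ on $I$. In both cases
$$|\{s\in I\colon|h(s)-c|\le2\sigma\}|\lesssim\sigma^{1/2},\qquad c\in\R,\ 0<\sigma\le1.$$
The $x$-integral in \eqref{eq:square} is bounded by $1$. At the cost of an error $O(\sigma^{1/2})$ we may therefore replace $\chi(s)\overline{\chi(r)}$ with
$$a(s,r)=\chi(s)\overline{\chi(r)}\Big(1-\varphi\Big(\frac{h(s)-h(r)}{\sigma}\Big)\Big).$$
We choose $\sigma$ at the end. Below, $C$ denotes constants that may change from line to line.

\textbf{A change of variables.} Write $P=\kappa s^{\kappa-1}$ and $Q=\kappa r^{\kappa-1}$. On $\supp a$ we have $|h(s)-h(r)|\ge\sigma$. Hence $|r-s|\gtrsim\sigma$ and $\sigma\lesssim|Q-P|\lesssim1$ there. The map $(s,r)\mapsto(u,v)$ is injective off the diagonal, because $(s+v)^\kappa-s^\kappa$ is strictly monotone in $s$ when $v\ne0$. Moreover,
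$$\mathrm{d}s=\frac{\mathrm{d}u-Q\,\mathrm{d}v}{Q-P},\qquad\mathrm{d}r=\frac{\mathrm{d}u-P\,\mathrm{d}v}{Q-P}.$$
We regard
$$A=\frac{a(s,r)}{|Q-P|}\qquad\text{and}\qquad\Phi=s-\beta s^\kappa$$
as functions of $(u,v)$, and extend $A$ by zero. The function $A$ is smooth and supported in a fixed bounded set. By the inverse function theorem, $\Phi$ is defined in a $c\sigma^2$-neighbourhood of $\supp A$. In this neighbourhood $A$, $\Phi$ and their derivatives up to order three are $O(\sigma^{-C})$.

We have $\partial_u\Phi=(1-\beta P)/(Q-P)$ and $\partial_v=-(Q\partial_s+P\partial_r)/(Q-P)$. Using $\partial_sP=(\kappa-1)P/s$ and $\partial_rQ=(\kappa-1)Q/r$, we obtain
\begin{equation}\label{eq:mixed}
\partial_v\partial_u\Phi=\frac{(\kappa-1)PQ}{sr}\cdot\frac{h(s)-h(r)}{(Q-P)^3}.
\end{equation}
In particular, $|\partial_v\partial_u\Phi|\gtrsim\sigma$ on $\supp A$. By Plancherel's theorem in $x$, the remaining part of \eqref{eq:square} equals
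\begin{equation}\label{eq:planch}
\frac1{2\pi}\int\iint\tau\big(\wh{F_v}(\zeta)\wh{G_u}(-\zeta)\big)e^{-i\zeta\Phi(u,v)}A(u,v)\ud u\ud v\ud\zeta.
\end{equation}

\textbf{The range $|\zeta|>\lambda^{1/2}$.} We claim that the scalar integral operator $T_\zeta$ with the kernel $e^{-i\zeta\Phi}A$ satisfies
\begin{equation}\label{eq:Horm}
\|T_\zeta\|_{L^2(\R)\to L^2(\R)}\lesssim\sigma^{-C}|\zeta|^{-1/10},\qquad|\zeta|\ge1.
\end{equation}
This is a weak but quantitative form of H\"ormander's estimate \cite{Ho}, and we include the proof. Let $\rho=|\zeta|^{-2/5}$. If $\rho\gtrsim\sigma^2$, then \eqref{eq:Horm} follows from $|A|\lesssim\sigma^{-1}$. Otherwise, tile the plane by a grid of squares of side $\rho$. In each square that meets $\supp A$, choose a point $(u_0,v_0)\in\supp A$. On this square we have $A=A(u_0,v_0)+O(\sigma^{-C}\rho)$ and
$$\Phi(u,v)=\Phi(u,v_0)+\Phi(u_0,v)-\Phi(u_0,v_0)+c_0(u-u_0)(v-v_0)+O(\sigma^{-C}\rho^3),$$
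where $|c_0|\gtrsim\sigma$ by \eqref{eq:mixed}.

Dropping the two error terms changes the kernel by $O(\sigma^{-C}(\rho+|\zeta|\rho^3))$ on a fixed bounded set. So it changes the operator by $O(\sigma^{-C}|\zeta|^{-1/5})$. What remains on each square is a restricted Fourier transform, composed with unimodular multiplications, and its norm is $O(\sigma^{-C}|\zeta|^{-1/2})$. Each row and each column of the grid contains $O(\rho^{-1})$ relevant squares. Their sum thus has norm $O(\sigma^{-C}\rho^{-1}|\zeta|^{-1/2})$, which proves \eqref{eq:Horm}.

The bound \eqref{eq:Horm} also holds for functions with values in the Hilbert space $L_2$. We apply it for each $\zeta$, and then use the Cauchy--Schwarz inequality and Plancherel's theorem in $\zeta$. Since $u$ and $v$ stay in a bounded set, this range contributes $O(\sigma^{-C}\lambda^{-1/20})$ to \eqref{eq:planch}.

\textbf{The range $|\zeta|\le\lambda^{1/2}$.} The function $(1-\varphi(2\xi))/(i\xi)$ is the Fourier transform of an integrable function. The assumption on the spectrum therefore gives $f=(f^\flat)'$ with $\|f^\flat\|_4\lesssim\lambda^{-1}$. Then $F_v=-\partial_vF^\flat_v$, where
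$$F^\flat_v(y)=f^\flat(y-v)^*f(y),\qquad\|F_v^\flat\|_2\lesssim\lambda^{-1}.$$
We integrate by parts in $v$. As $|\partial_v(e^{-i\zeta\Phi}A)|\lesssim\sigma^{-C}\lambda^{1/2}$, this range contributes $O(\sigma^{-C}\lambda^{-1/2})$.

Altogether $N^2\lesssim\sigma^{1/2}+\sigma^{-C}\lambda^{-1/20}$. It remains to take $\sigma=\lambda^{-c}$ with a small $c>0$.
\end{proof}

From now on $\psi(t)=\theta(t)/t$. This is an odd smooth function supported in $1/2\le|t|\le2$, and $1/t=\sum_j2^{-j}\psi(2^{-j}t)$ for $t\neq0$.

\begin{cor}\label{cor:smooth}
Let $a_1,a_2\in\R\setminus\{0\}$ and $\lambda\ge1$. Suppose that $f_i\in\calT$ has its spectrum in $|\xi|\ge\lambda/|a_i|$ for $i=1,2$. Then
$$\Big\|\int f_1(x-a_1t^{d_1})f_2(x-a_2t^{d_2})\psi(t)\ud t\Big\|_2\lesssim\lambda^{-\delta}\|f_1\|_4\|f_2\|_4,$$
where $\delta>0$ and the implicit constant depend only on $d_1\ne d_2$.
\end{cor}

\begin{proof}
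It suffices to integrate over $t>0$, since replacing $t$ by $-t$ only changes signs. Taking adjoints reverses the order of the factors, so we may assume that $|a_1|\ge|a_2|$. Dilate $x$ by $a_1$ and substitute $s=t^{d_1}$. Proposition \ref{prop:smooth} then applies with $\kappa=d_2/d_1$ and $\beta=a_2/a_1$.
\end{proof}

\section{Model operators}

In this section $(p_1,p_2,p_3)$ and $(q_1,q_2,q_3)$ are H\"older tuples. We write $X_i=L^{p_i}(L_{q_i})$.

\subsection*{A maximal inequality}
The following lemma is an instance of the Rademacher maximal function property considered in \cite{DO}. The idea of deriving such a property from the non-commutative maximal theorem is due to Hyt\"onen, McIntosh and Portal \cite{HMP}, and the asymmetric factorization in the proof is in the spirit of \cite{Ju}.

\begin{lem}\label{lem:RMF}
Suppose that $q_2,q_3\ge2$. For every finite set $K$ and every map $a\colon K\to\Z$ we have
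$$\Big|\sum_{k\in K}\int\tau(S_{a(k)}f\,g_kh_k)\ud x\Big|\lesssim\|f\|_{X_1}\|(g_k)\|_{\Rad(X_2)}\|(h_k)\|_{\Rad(X_3)}.$$
\end{lem}

\begin{proof}
Let $Z$ be the space $(L_{q_1})^K$ with the norm
$$\|(F_k)\|_Z=\sup\Big\{\Big|\sum_k\tau(F_ky_kz_k)\Big|\colon\|(y_k)\|_{\Rad(L_{q_2})}\le1,\ \|(z_k)\|_{\Rad(L_{q_3})}\le1\Big\}.$$
By the inequalities of H\"older and Kahane it is enough to prove that
\begin{equation}\label{eq:Z}
\|(S_{a(k)}f)_k\|_{L^p(Z)}\lesssim\|f\|_{L^p(L_{q_1})},\qquad1<p<\infty.
\end{equation}

Consider first $p=q_1$. By density we may assume that $f$ is a simple function. Define $u,v\in(2,\infty]$ by
$$\frac1u=\frac12-\frac1{q_3},\qquad\frac1v=\frac12-\frac1{q_2},$$
so that $1/u+1/v=1/q_1$. The polar decomposition gives $f=bc$ with $\|b\|_u\|c\|_v=\|f\|_{q_1}$. Let $\phi_a$ be the kernel of $S_a$. The function $|\phi_a|$ is dominated by a fixed multiple of a convex combination of the functions $2^{-k-1}1_{[-2^k,2^k]}$. So Proposition \ref{prop:Mei} yields positive $B$ and $D$ with
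$$|\phi_a|*(bb^*)\le B,\qquad|\phi_a|*(c^*c)\le D\qquad\text{for all }a\in\Z,$$
and $\|B\|_{u/2}\lesssim\|b\|_u^2$, $\|D\|_{v/2}\lesssim\|c\|_v^2$. If $u$ or $v$ is infinite, the corresponding majorant is simply a multiple of the identity.

For $y\in L_{q_2}$ and $z\in L_{q_3}$, the cyclicity of the trace and the Cauchy--Schwarz inequality give
\begin{align*}
|\tau(S_af(x)\,yz)|&\le\int|\phi_a(x-s)|\,\|zb(s)\|_{L_2}\|c(s)y\|_{L_2}\ud s\\
&\le\|zB(x)^{1/2}\|_{L_2}\|D(x)^{1/2}y\|_{L_2}.
\end{align*}
By orthogonality and H\"older's inequality,
$$\sum_k\|z_kB(x)^{1/2}\|_{L_2}^2=\E\Big\|\Big(\sum_k\varepsilon_kz_k\Big)B(x)^{1/2}\Big\|_{L_2}^2\le\|(z_k)\|_{\Rad(L_{q_3})}^2\|B(x)\|_{L_{u/2}},$$
and similarly for $(y_k)$. Therefore
$$\|(S_{a(k)}f(x))_k\|_Z\le\|B(x)\|_{L_{u/2}}^{1/2}\|D(x)\|_{L_{v/2}}^{1/2}.$$
H\"older's inequality in $x$ now gives \eqref{eq:Z} for $p=q_1$.

To reach the other exponents, note that for scalars $c_k$ and $F\in L_{q_1}$ we have
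$$\sum_k\tau(c_kFy_kz_k)=\E\,\tau\Big(F\sum_k\varepsilon_kc_ky_k\sum_k\varepsilon_kz_k\Big).$$
The contraction principle shows that $\|(c_kF)\|_Z\le2\max_k|c_k|\,\|F\|_{L_{q_1}}$. The kernel $\calK(x)F=(\phi_{a(k)}(x)F)_k$ hence satisfies
$$\|\calK'(x)\|\le2\sup_a|\phi_a'(x)|\lesssim|x|^{-2}.$$
Proposition \ref{prop:BCP} completes the proof.
\end{proof}

\subsection*{Translated paraproducts}
Fix $l_0,k_0\in\Z$ and a finite set $J\subset\Z$, and put
$$l_j=l_0-d_1j,\qquad k_j=k_0-d_2j.$$
The estimates below are uniform in $l_0$, $k_0$ and $J$. Both sequences are strictly decreasing. Since $d_1\ne d_2$, at most five indices satisfy $|l_j-k_j|\le2$. We call these indices \emph{exceptional}. In each of the sums below they are estimated term by term with H\"older's inequality.

\begin{prop}\label{prop:modelA}
For all H\"older tuples and all $y,z\in\R$ we have
$$\Big|\sum_{j\in J}\int\tau(\Delta_{l_j,y}f_1\,\Delta_{k_j,z}f_2\,f_3)\Big|\lesssim\log(2+|y|)\log(2+|z|)\prod_{i=1}^3\|f_i\|_{X_i}.$$
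\end{prop}

\begin{proof}
We may assume that $J$ has no exceptional indices. The numbers $n_j=\max(l_j,k_j)$ are distinct, and by \eqref{eq:insert} we can replace $f_3$ with $\wt\Delta_{n_j}f_3$ in the $j$th term. With two independent sequences of random signs, the sum equals
$$\E\E'\int\tau\Big(\sum_j\varepsilon_j\Delta_{l_j,y}f_1\sum_j\varepsilon_j'\Delta_{k_j,z}f_2\sum_j\varepsilon_j\varepsilon_j'\wt\Delta_{n_j}f_3\Big).$$
The products $\varepsilon_j\varepsilon_j'$ are again independent random signs. The claim follows from H\"older's inequality and Proposition \ref{prop:Bourgain}.
\end{proof}

\begin{prop}\label{prop:modelB}
Suppose that $q_1,q_2,q_3\ge2$. For all $y\in\R$ we have
$$\Big|\sum_{j\in J}\int\tau(\Delta_{l_j,y}f_1\,S_{k_j}f_2\,f_3)\Big|\lesssim\log(2+|y|)\prod_{i=1}^3\|f_i\|_{X_i}.$$
The same bound holds with $S_{l_j}f_1\,\Delta_{k_j,y}f_2$ in place of the first two factors.
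\end{prop}

\begin{proof}
The second claim follows from the first, with the indices $1$ and $2$ interchanged, by taking adjoints. For the first claim we may assume that $J$ has no exceptional indices and lies in one residue class modulo $3$. Then distinct numbers $l_j$ differ by at least $3$. We split $J$ into two parts.

Let $J_1=\{j\in J\colon k_j\le l_j-3\}$. By \eqref{eq:insert} and cyclicity, the sum over $J_1$ is
$$\sum_{j\in J_1}\int\tau(S_{k_j}f_2\,\wt\Delta_{l_j}f_3\,\Delta_{l_j,y}f_1).$$
As $q_3,q_1\ge2$, it is bounded by Lemma \ref{lem:RMF} and Proposition \ref{prop:Bourgain}.

Let $J_2=\{j\in J\colon k_j\ge l_j+3\}$ and $T=\sum_{j\in J_2}\Delta_{l_j,y}$. We insert $S_{k_j}f_2=f_2-\sum_{k>k_j}\Delta_kf_2$, where the sum is finite for $f_2\in\calT$. The sum over $J_2$ becomes
\begin{equation}\label{eq:parts}
\int\tau(Tf_1\,f_2f_3)-\sum_k\int\tau\Big(\sum_{j\in J_2,\ k_j<k}\Delta_{l_j,y}f_1\cdot\Delta_kf_2\,f_3\Big).
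\end{equation}
The first term is controlled by \eqref{eq:sumshift}.

In the second term, fix $k$ for which the inner sum is non-empty, and let $j(k)$ be its smallest index. The inner sum runs over all $j\in J_2$ with $j\ge j(k)$. By the separation of the numbers $l_j$, it equals $S_{a(k)}Tf_1$, where
$$a(k)=l_{j(k)}+1\le k_{j(k)}-2\le k-3.$$
Using \eqref{eq:insert} once more, we write the second term of \eqref{eq:parts} as
$$\sum_k\int\tau(S_{a(k)}Tf_1\,\Delta_kf_2\,\wt\Delta_kf_3).$$
Since $q_2,q_3\ge2$, we conclude by Lemma \ref{lem:RMF}, Proposition \ref{prop:Bourgain} and \eqref{eq:sumshift}.
\end{proof}

\section{Bilinear Hilbert transforms along curves}

We now prove Theorem \ref{thm:main}. Let $J=\{j\in\Z\colon R_0\le2^j\le R_1\}$. The kernels $1_{\{R_0<|t|<R_1\}}/t$ and $\sum_{j\in J}2^{-j}\psi(2^{-j}t)$ differ by a function with $L^1$ norm $O(1)$. By H\"older's inequality it suffices to treat the second kernel.

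Write $\alpha_i=2^{\nu_i}c_i$ with $\nu_i\in\Z$ and $1\le|c_i|<2$, and set $e_i(j)=\nu_i+d_ij$. For a symbol $\mu$ on $\R^2$ define
$$\Lambda[\mu]=\frac1{(2\pi)^2}\sum_{j\in J}\iint\mu(2^{e_1(j)}\xi,2^{e_2(j)}\eta)\,\tau\big(\wh{f_1}(\xi)\wh{f_2}(\eta)\wh{f_3}(-\xi-\eta)\big)\ud\xi\ud\eta.$$
The form that we have to estimate is $\Lambda[\mu]$ with
$$\mu(\xi,\eta)=\int e^{-i(c_1\xi t^{d_1}+c_2\eta t^{d_2})}\psi(t)\ud t.$$

\subsection*{Decomposition of the symbol}
Choose an integer $C_0$, depending only on $d_1$ and $d_2$, with the following property. Outside the region $2^{-C_0+2}\le|\xi/\eta|\le2^{C_0-2}$, the $t$-derivative of the phase has absolute value $\gtrsim|\xi|+|\eta|$ on $\supp\psi$. Let
$$\mathcal D=\{m=(m_1,m_2)\in\Z^2\colon m_1,m_2\ge1,\ |m_1-m_2|\le C_0\}$$
and $\theta_m(\xi,\eta)=\theta(2^{-m_1}\xi)\theta(2^{-m_2}\eta)$. We decompose
$$\mu=\mu_0+\sum_{m\in\mathcal D}\mu\theta_m.$$
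The function $\sum_{m\in\mathcal D}\theta_m$ has bounded derivatives and vanishes near the origin. It equals $1$ in the region above when $|\xi|+|\eta|$ is large. Integration by parts in $t$ therefore shows that $\mu_0$ is a Schwartz function, with seminorms bounded uniformly in $c_1$ and $c_2$. Moreover, $\mu_0(0,0)=\int\psi=0$.

\subsection*{The oscillatory part}
This part is bounded without any restriction on the $q_i$.

\begin{prop}\label{prop:osc}
For all H\"older tuples $(p_i)$ and $(q_i)$ there is $\delta'>0$ such that
$$|\Lambda[\mu\theta_m]|\lesssim2^{-\delta'm_1}\prod_{i=1}^3\|f_i\|_{X_i},\qquad m\in\mathcal D.$$
\end{prop}

\begin{proof}
Let $l_j=m_1-e_1(j)$ and $k_j=m_2-e_2(j)$. Then
$$\Lambda[\mu\theta_m]=\int\psi(t)\sum_{j\in J}\int\tau(\Delta_{l_j,y(t)}f_1\,\Delta_{k_j,z(t)}f_2\,f_3)\ud x\ud t,$$
where $y(t)=2^{m_1}c_1t^{d_1}$ and $z(t)=2^{m_2}c_2t^{d_2}$. Proposition \ref{prop:modelA} gives, for all H\"older tuples,
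\begin{equation}\label{eq:poly}
|\Lambda[\mu\theta_m]|\lesssim m_1m_2\prod_{i=1}^3\|f_i\|_{X_i}.
\end{equation}

Next, we apply Corollary \ref{cor:smooth} to the $j$th term, with $a_i=2^{e_i(j)}c_i$ and $\lambda=2^{\min(m_1,m_2)-1}$. For non-exceptional $j$ we first replace $f_3$ by $\wt\Delta_{n_j}f_3$, where $n_j=\max(l_j,k_j)$. This gives
$$|\Lambda[\mu\theta_m]|\lesssim2^{-\delta m_1}\Big(\|f_1\|_4\|f_2\|_4\|f_3\|_2+\sum_j\|\Delta_{l_j}f_1\|_4\|\Delta_{k_j}f_2\|_4\|\wt\Delta_{n_j}f_3\|_2\Big).$$
By H\"older's inequality in $j$ and \eqref{eq:cotype},
\begin{equation}\label{eq:decay}
|\Lambda[\mu\theta_m]|\lesssim2^{-\delta m_1}\|f_1\|_4\|f_2\|_4\|f_3\|_2.
\end{equation}

Finally, let $(p_i)$ and $(q_i)$ be given. For a small $\vartheta>0$ there are H\"older tuples $(\tilde p_i)$ and $(\tilde q_i)$ with
$$\Big(\frac1{p_i}\Big)_i=(1-\vartheta)\Big(\frac1{\tilde p_i}\Big)_i+\vartheta\Big(\frac14,\frac14,\frac12\Big),\qquad\Big(\frac1{q_i}\Big)_i=(1-\vartheta)\Big(\frac1{\tilde q_i}\Big)_i+\vartheta\Big(\frac14,\frac14,\frac12\Big).$$
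Multilinear complex interpolation between \eqref{eq:poly} for these tuples and \eqref{eq:decay} proves the claim with any $\delta'<\vartheta\delta$.
\end{proof}

Summing over $m\in\mathcal D$ disposes of $\mu-\mu_0$.

\subsection*{The paraproduct part}
We write
$$\mu_0(\xi,\eta)=\mu_0(\xi,0)\varphi(\eta)+\varphi(\xi)\mu_0(0,\eta)+\omega(\xi,\eta).$$
Since $\mu_0(0,0)=0$, the Schwartz function $\omega$ vanishes on both axes. Choose $\wt\theta\in C_c^\infty(\R\setminus\{0\})$ equal to $1$ on $\supp\theta$. For $n\in\Z^2$, every $C^M$ norm of
$$\omega_n(\xi,\eta)=\omega(2^{n_1}\xi,2^{n_2}\eta)\wt\theta(\xi)\wt\theta(\eta)$$
is $O(2^{-|n_1|-|n_2|})$. Hence $\omega_n(\xi,\eta)=\iint w_n(y,z)e^{-i(y\xi+z\eta)}\ud y\ud z$ with
$$|w_n(y,z)|\lesssim2^{-|n_1|-|n_2|}(1+|y|+|z|)^{-4}.$$
We also have $\omega(\xi,\eta)=\sum_n(\omega_n\cdot\theta\otimes\theta)(2^{-n_1}\xi,2^{-n_2}\eta)$. It follows that
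$$\Lambda[\omega]=\sum_{n\in\Z^2}\iint w_n(y,z)\sum_{j\in J}\int\tau(\Delta_{n_1-e_1(j),y}f_1\,\Delta_{n_2-e_2(j),z}f_2\,f_3)\ud x\ud y\ud z.$$
This is bounded by Proposition \ref{prop:modelA}.

The same expansion in one variable applies to $\mu_0(\xi,0)$, which vanishes at $\xi=0$. It gives
$$\Lambda[\mu_0(\cdot,0)\otimes\varphi]=\sum_{n\in\Z}\int\tilde w_n(y)\sum_{j\in J}\int\tau(\Delta_{n-e_1(j),y}f_1\,S_{-e_2(j)}f_2\,f_3)\ud x\ud y$$
with $|\tilde w_n(y)|\lesssim2^{-|n|}(1+|y|)^{-2}$. This term and the symmetric one are bounded by Proposition \ref{prop:modelB}. We have proved \eqref{eq:main}, and by duality the estimate of Theorem \ref{thm:main}.

For $f_1,f_2\in\calT$ the truncations converge in $L^{p_3'}(L_{q_3'})$. At $t=0$ this follows from the smoothness of the functions and the oddness of the kernel. At infinity it follows from their rapid decay, because $|\gamma_1(t)-\gamma_2(t)|\gtrsim_\gamma|t|$ for large $|t|$. Density and the uniform bound give the convergence for all $f_1$ and $f_2$. This completes the proof of Theorem \ref{thm:main}. \qed

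\begin{rem}\label{rem:range}
The assumption $q_i\ge2$ was used only through Lemma \ref{lem:RMF}. If that lemma holds for all H\"older triples, then so does Theorem \ref{thm:main}. We do not know whether this is the case.
\end{rem}

\section{Counterexamples for three or more functions}

We prove Theorem \ref{thm:counter}. It suffices to consider $n=3$. Indeed, for larger $n$ the additional functions can be taken equal to the identity matrix on an interval containing all the relevant points, of length comparable to those used below. Since $\sum_i1/q_i=1$, the estimate \eqref{eq:main} is unchanged when the trace is multiplied by a constant. We use the normalized trace $\tr$, for which unitary matrices have norm $1$ in every $L_q$.

\subsection*{The curved case}
Let $\gamma(t)=(t,t^3,t^2)$. For small $t$, the points $x-t^3$ and $x$ cannot be distinguished at the resolution that we use. The functions at these points can then act as a conjugation that depends arbitrarily on $x$. We choose this conjugation to match the other two functions on $N$ scales at once.

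Let $N\ge1$ and define
$$t_j=2^{j-3N-11},\qquad\delta=t_1^2,\qquad\delta_j=\frac{\delta}{32t_j},\qquad j=1,\dots,N.$$
Let $R_0=t_1/2$ and $R_1=3t_N$. Then $R_1/R_0=3\cdot2^N$, and
$$\delta\le\delta_j\le t_j/32,\qquad R_1^3<\delta/3.$$

Let $\Sigma=\{0,\dots,N\}\times\{-L,\dots,L\}$, where $L$ is large enough for all the indices below. We work with matrices on $\ell^2(\{-1,1\}^\Sigma)$. For $\sigma\in\Sigma$, let $E_\sigma$ be the multiplication by the $\sigma$th coordinate. Then $\tr(E_\sigma E_{\sigma'})$ equals $1$ if $\sigma=\sigma'$ and $0$ otherwise. Each permutation $\pi$ of $\Sigma$ induces a unitary $U_\pi$ with $U_\pi E_\sigma U_\pi^{-1}=E_{\pi(\sigma)}$.

For a positive integer $w$, let $s_w=\sqrt{w\delta}$. Let $W_j$ be the set of those $w$ for which $t_j\le s_w<2t_j$, so that $\#W_j=3t_j^2/\delta$. For an integer $0\le\ell<1/\delta$, let $\pi_\ell$ be the permutation that interchanges
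\begin{equation}\label{eq:swap}
(0,\ell-w)\qquad\text{and}\qquad\big(j,\lfloor(\ell\delta-s_w)/\delta_j\rfloor\big)
\end{equation}
for all $1\le j\le N$ and $w\in W_j$, and fixes the other points. The pairs in \eqref{eq:swap} are disjoint, because $|s_w-s_{w'}|\ge\delta/(4t_j)\ge\delta_j$ for distinct $w,w'\in W_j$.

Define
\begin{align*}
f_1(y)&=\sum_{j=1}^NE_{(j,\lfloor y/\delta_j\rfloor)},&&y\in[-1,2],\\
f_2(y)&=U_{\pi_{\lfloor y/\delta\rfloor}},&&y\in[0,1),\\
f_3(y)&=E_{(0,\lfloor y/\delta\rfloor)},&&y\in[-1,2],\\
f_4(y)&=U_{\pi_\ell}^{-1},&&y\in\ell\delta+[\delta/3,2\delta/3],\ 0\le\ell<1/\delta,
\end{align*}
and let the functions vanish elsewhere. By Khintchine's inequality,
\begin{equation}\label{eq:norms}
\prod_{i=1}^4\|f_i\|_{L^{p_i}(L_{q_i})}\lesssim\sqrt N.
\end{equation}

Let $x\in\ell\delta+[\delta/3,2\delta/3]$ and $|t|<R_1$. Then $f_2(x-t^3)=U_{\pi_\ell}$. Hence
$$I(x,t):=\tr\big(f_1(x-t)f_2(x-t^3)f_3(x-t^2)f_4(x)\big)$$
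equals $1$ if
\begin{equation}\label{eq:match}
\pi_\ell\big(0,\lfloor(x-t^2)/\delta\rfloor\big)=\big(j,\lfloor(x-t)/\delta_j\rfloor\big)\quad\text{for some }1\le j\le N,
\end{equation}
and equals $0$ otherwise. For $t<0$ the condition \eqref{eq:match} fails, since $x-t>\ell\delta$ while $\ell\delta-s_w\le\ell\delta-\delta_j$ for $w\in W_j$.

Now fix $j$ and $w\in W_j$. The numbers $t$ with
$$\lfloor(x-t)/\delta_j\rfloor=\lfloor(\ell\delta-s_w)/\delta_j\rfloor$$
form an interval of length $\delta_j$. On this interval $|t-s_w|\le\delta_j+\delta\le2\delta_j$. Thus $t_j/2<t<3t_j$ and
$$|t^2-w\delta|\le2\delta_j\cdot5t_j<\delta/3.$$
It follows that $\lfloor(x-t^2)/\delta\rfloor=\ell-w$, so \eqref{eq:match} holds. This identity also shows that the intervals belonging to different $w$ are disjoint. Consequently,
$$\int_{R_0<|t|<R_1}I(x,t)\,\frac{\mathrm{d}t}t\ge\sum_{j=1}^N\frac{3t_j^2}{\delta}\cdot\frac{\delta_j}{3t_j}=\frac N{32}.$$
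The support of $f_4$ has measure $1/3$, so the left-hand side of \eqref{eq:main} is at least $N/96$. Comparison with \eqref{eq:norms} proves part (1) of Theorem \ref{thm:counter}.

\begin{rem}\label{rem:order}
The construction needs the two small displacements $0$ and $t^3$ to separate $t$ from $t^2$ in the cyclic order. It says nothing about the curve $(t,t^2,t^3)$, although for scalar functions the two operators differ only by the order of their arguments.
\end{rem}

\subsection*{The flat case}
Let $\gamma(t)=(t,2t,3t)$. The upper bound is H\"older's inequality. By dilation we may assume that $R_0=1$ and $R_1=R\ge4$. The idea is that each pair of consecutive factors can produce a prescribed power of a shift, so four factors can produce a commutator. The commutation relations that we use are of the kind appearing in Powers' binary shifts \cite{Po}.

Take an integer $L\ge3(R+1)$, and consider matrices on $\ell^2(\{-1,1\}^{\Z/(2L+1)\Z})$. Let $Q_k$ be the operator that flips the $k$th coordinate. Let $V$ be the cyclic shift of the coordinates, oriented so that $V^kQ_0V^{-k}=Q_k$. Let $P$ be the multiplication by the product of the coordinates $1,\dots,L$. Then
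$$PQ_kPQ_k=\begin{cases}-1,&1\le k\le L,\\+1,&-L\le k\le0.\end{cases}$$
For $a\in\Z$ define the unitaries
\begin{align*}
u_0(a)&=V^aPV^{-3a},&u_1(a)&=V^{3a}Q_0V^{3a},\\
u_2(a)&=V^{-3a}PV^{-3a},&u_3(a)&=V^{3a}Q_0V^{-a}.
\end{align*}
For integers $a$ and $b$ with $0<3|b|\le L$, multiplying out gives
\begin{equation}\label{eq:comm}
u_0(a)u_1(a-b)u_2(a-2b)u_3(a-3b)=V^aPQ_{-3b}PQ_{-3b}V^{-a}=\operatorname{sgn}b.
\end{equation}

For $i=1,2,3$, let $f_i(y)=u_i(a)$ when $|y-a|\le1/8$ for an integer $|a|\le5R$. Let $f_4(y)=u_0(a)$ when $|y-a|\le1/8$ for an integer $|a|\le R$. All four functions vanish elsewhere, and the product of their norms is $O(R)$.

Suppose that $1<|t|<R$ and that $f_4(x)$ and $f_i(x-it)$, $i=1,2,3$, are all non-zero. Let $a$ and $a-b$ be the integers nearest to $x$ and $x-t$. Then $|t-b|\le1/4$, so $b$ is non-zero, has the sign of $t$ and satisfies $3|b|\le L$. Moreover, $x-2t$ is within $3/8$ of $a-2b$, and $x-3t$ is within $5/8$ of $a-3b$. Each of these two points is also within $1/8$ of an integer, and this integer must be $a-2b$ and $a-3b$, respectively. By \eqref{eq:comm} and cyclicity,
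$$\tr\big(f_1(x-t)f_2(x-2t)f_3(x-3t)f_4(x)\big)=\operatorname{sgn}t.$$
The integrand in \eqref{eq:main} is therefore non-negative everywhere. It equals $1/|t|$ whenever $|x-a|\le1/32$ and $|t-b|\le1/32$ for some integers $|a|\le R$ and $2\le|b|\le R-1$. Hence the left-hand side of \eqref{eq:main} is $\gtrsim R\log R$. This proves part (2) and completes the proof of Theorem \ref{thm:counter}. \qed

\end{document}
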